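# Self-organized etching above the upper critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the finite size scaling of the dynamical etching model above six dimensions. A volume $V$ of solution is poured at one point of a disordered solid whose elements are the bonds of $\mathbb Z^d$. For $d\ge11$, and for sufficiently spread-out lattices in every $d>6$, we prove that the etching power stops below the percolation threshold, at a distance $V^{-2/d}$ from it and after a time $V^{2/d}$, up to powers of $\log V$. The correlation length at arrest is thus, up to logarithms, the size of the whole pit. This establishes self-organized criticality and disproves, in these dimensions, the description by gradient percolation, which would give $V^{-2/(3d)}$ and $V^{1/d}$. In every dimension $d\ge2$ we also obtain an exact asymptotic law for the volume of the pit as a function of the etching power.

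## I. INTRODUCTION

A corrosive liquid that is used up by its own reaction cannot attack a solid forever. It removes the weakest material first, leaves an ever harder surface, and comes to rest while some reagent is still present. Pits formed in this way in aluminum films have fractal borders [1].

Sapoval, Santra and Barboux [2] described this behavior by the dynamical etching model (DEM). Simulations and scaling arguments in two dimensions [3] related its final front to gradient percolation [4]. Gabrielli, Muñoz and Sapoval [5] then considered a solution poured at one point, and mapped the dynamics onto the field theory of dynamical percolation with a decreasing mass. They concluded that the system drives itself to the percolation threshold in any dimension, that its upper critical dimension is six, and that its finite size corrections are those of gradient percolation. The last conclusion was derived in the plane and later asserted for every dimension [6].

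These arguments are phenomenological. Self-organization has been proved for static percolation models with feedback [7], but we know of no published proof for the DEM in high dimensions. The difficulty is that the growth must be followed through the slightly supercritical phase while it changes its own parameter. For that phase, the closest work is by Gu, Hutchcroft and Li [8], who found the order of the chemical distance at a fixed parameter; see also [9]. We do not use either paper.

Our aim is to solve the high-dimensional problem at the level of exponents, starting from the microscopic rules. We first recall what is needed from percolation theory (Section II), and then define the model and state the results (Section III). Section IV treats the infinite cluster at a fixed etching power. Section V restores the feedback and follows the process until it stops.

## II. PERCOLATION BACKGROUND

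### A. Bond percolation

The bonds of $\mathbb Z^d$ join either nearest neighbors or, on a spread-out lattice, all sites within a fixed $\ell^1$ distance. Each bond carries an independent uniform label $r_e\in[0,1]$ and is *$p$-open* if $r_e<p$. Paths are self-avoiding.

We write $d_p$ for the distance along $p$-open paths, $B_p(x,k)$ for its balls, $\tau_p(x,y)$ for the connection probability, and $\chi(p)=\sum_y\tau_p(0,y)$. For $p>p_c$, $\mathcal C_p$ is the infinite cluster, $\theta(p)=P(0\in\mathcal C_p)$, and $\vartheta(p)$ is the mean number of bonds of $\mathcal C_p$ per site. Further, $\Lambda_r=[-r,r]^d$, $\mathbb B(r)$ is the Euclidean ball, and $\langle x\rangle=1+|x|$. The symbol $\asymp$ means equality up to constant factors; clearly $\vartheta\asymp\theta$.

We use the Harris and van den Berg–Kesten (BK) inequalities [10], and the tree-graph bound $P(x,y,z\text{ connected})\le\sum_w\tau(w,x)\tau(w,y)\tau(w,z)$ [11]. We also need the following facts.

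(i) For $q<p_c$ and $\chi=\chi(q)$,
$$P_q(\text{cluster of }0\text{ has}\ge k\text{ sites})\le Ce^{-ck/\chi^2},\qquad P_q(\text{a path of }k\text{ bonds starts at }0)\le Ce^{-ck/\chi}.\tag{1}$$
The first bound is from [11]. For the second, such a path contains $\binom km$ sequences of $m$ sites that are joined successively and disjointly. By BK its probability is at most $\chi^m/\binom km$, and we take $m=\lfloor k/(e\chi)\rfloor$.

(ii) Given the $p$-open bonds, each is $q$-open independently with probability $q/p$. Hence
$$P(d_p(x,y)\le k)\le(p/q)^k\,\tau_q(x,y),\qquad q<p.\tag{2}$$

(iii) At $p_c$, for every $r$, the cube $\Lambda_r$ is joined to the outside of $\Lambda_{2r}$ with probability at least $c$. Also, some site just outside $\Lambda_r$ is joined to $0$, through $\Lambda_r$, with probability at least $cr^{1-d}$. These are the usual finite size criteria [12].

(iv) On the nearest-neighbor lattice, at fixed $p>p_c$, the probabilities that $\mathcal C_p$ misses $\Lambda_r$, and that the cluster of $0$ is finite with radius above $r$, decay exponentially in $r$ [10]. Moreover $P(C|x|<d_p(0,x)<\infty)\le Ce^{-c|x|}$ [13].

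(v) We call a lattice *high-dimensional* if $d>6$ and $\tau_{p_c}(0,x)\asymp\langle x\rangle^{2-d}$. This holds for nearest neighbors when $d\ge11$, and for sufficiently spread-out lattices when $d>6$ [14]. It implies [11,15,16]
$$\chi(p_c-\delta)\asymp\delta^{-1},\qquad\theta(p_c+\epsilon)\asymp\epsilon,\qquad\tau_{p_c-\delta}(0,x)\le C\langle x\rangle^{2-d}e^{-c\sqrt\delta|x|}.\tag{3}$$
Russo's formula and BK give $\tau_{p_c}(0,x)-\tau_{p_c-\delta}(0,x)\le C\delta\langle x\rangle^{4-d}$. Therefore
$$\tau_{p_c-\delta}(0,x)\ge c\langle x\rangle^{2-d}\quad\text{when }\delta\langle x\rangle^2\le c.\tag{4}$$

### B. Gradient percolation

In gradient percolation [4] the occupation probability has a constant spatial gradient $g$. The front is critical over a width $\sigma$ equal to the correlation length at $\Delta p=g\sigma$, so that $\Delta p\sim g^{1/(1+\nu)}$.

The analysis of [5], carried over to dimension $d$, assigns the gradient $g\sim R^{d-1}/V$ to a pit of radius $R\sim V^{1/d}$, and takes the critical stage to be short. Above six dimensions $\nu=1/2$. The predicted final etching power, arrest time and radius are then
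$$p_c-p_f\sim V^{-2/(3d)},\qquad t_f\sim R_f\sim V^{1/d}.\tag{5}$$

## III. DYNAMICAL ETCHING MODEL

We consider the DEM of [5] on the covering lattice of $\mathbb Z^d$. That is, the elements of the solid are the bonds, and two of them touch when they share an endpoint. The ingredients are as follows.

(i) The label $r_e$ is the resistance of the element $e$.

(ii) At time $t$ the solution wets a set of sites $A_t$, with $A_0=\{0\}$. Its etching power is $p(t)=p_0-N(t)/V$, where $p_0\in(p_c,1)$ is fixed and $N(t)$ is the number of bonds dissolved so far.

(iii) Between $t$ and $t+1$, every remaining bond that touches $A_t$ and has $r_e<p(t)$ is dissolved. Its endpoints become wet.

Since $p(t)$ never increases, a bond is dissolved when first exposed or never. A site wetted at time $t$ therefore ends an *ancestral path* of $t$ bonds from the origin, whose $k$th bond is $p(k-1)$-open. Conversely, a $p$-open path that starts at a wet site is invaded by at least one bond per step while $p(t)\ge p$.

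Let $t_f$ be the arrest time, $p_f=p(t_f)$, and $R_f=\max\{|x|:x\in A_{t_f}\}$. Let $t_p$ be the first time at which $p(t)\le p$. If $0\notin\mathcal C_{p_0}$, the process never leaves a finite cluster. The theorems below are therefore conditional on $0\in\mathcal C_{p_0}$, and hold with probability tending to one as $V\to\infty$.

Put $L=\log V$. We write $X\lesssim Y$ if $X\le L^CY$ for some constant $C$, and $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

**Theorem 1.** *On the nearest-neighbor lattice with $d\ge2$, let $\epsilon_*>0$ be any small constant. On a high-dimensional lattice, let $\epsilon_*=V^{-2/d}L^a$, with $a$ a sufficiently large constant. Then for every $p\in[p_c+\epsilon_*,p_0)$ the time $t_p$ is finite, and there are convex sets $K^-\subset K^+$ with*
$$\mathcal C_p\cap K^-\subset A_{t_p}\subset K^+,\qquad |K^\pm|=V\int_p^{p_0}\frac{dq}{\vartheta(q)}+O(V/L).\tag{6}$$

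**Theorem 2.** *On a high-dimensional lattice, $p_f<p_c$ and*
$$p_c-p_f\approx V^{-2/d},\qquad t_f\approx V^{2/d},\qquad c(V\log V)^{1/d}\le R_f\lesssim V^{1/d}.\tag{7}$$
*Moreover, for $\epsilon_*\le p-p_c\le(p_0-p_c)/2$,*
$$t_p\approx V^{1/d}(p-p_c)^{-1/2}.\tag{8}$$

All three predictions in (5) thus fail, and Eq. (6) suggests why. The solution dissolves only the infinite cluster, so the gradient it creates is about $\vartheta(p)R^{d-1}/V$, which vanishes at the threshold. With $\vartheta\asymp p-p_c$, each halving of $p-p_c$ adds a volume of order $V$ to the pit. This continues until the correlation length is nearly the radius of the pit.

The main task of the proof is to exclude a sudden burst of corrosion that would carry $p(t)$ through the threshold too early.

## IV. THE INFINITE CLUSTER AT A FIXED ETCHING POWER

In this section $p=p_c+\epsilon\le p_0$ is deterministic, and we set $\xi=\epsilon^{-1/2}$ and $u=L^2$. Either the lattice is nearest-neighbor and $\epsilon$ is bounded below by a constant, or it is high-dimensional and $\epsilon\ge1/V$.

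An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(V^{-k})$ for every $k$. Such statements hold simultaneously for polynomially many sites and values of $p$, and we use this without comment. A power of $L$ hidden in $\lesssim$ never depends on a parameter that is chosen later.

### A. Local structure

**Lemma 1.** *There is a power $\Theta$ of $L$ such that, w.o.p., for $|x|,|y|\le V^2$:*

*(a) every $z$ satisfies $|x-z|\le C\,d_p(x,z)/\xi+Cu\xi$;*

*(b) if a $p$-open path of at least $\Theta\xi^2$ bonds starts at $x$, then $x\in\mathcal C_p$;*

*(c) $\mathcal C_p$ has a site within distance $\Theta\xi$ of $x$;*

*(d) if $x,y\in\mathcal C_p$, then $d_p(x,y)\le\Theta(\xi^2+\xi|x-y|)$.*

The proof combines several familiar ideas: regularity of explored clusters [17], sprinkling with two orders of conditioning [18], and change of measure along an exploration [19].

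*Proof.* Part (a) is trivial when $\epsilon$ is bounded below. Otherwise take $q=p_c-\min(\epsilon,p_c/2)$ in (2). With (3) this gives $P(d_p(x,z)\le k)\le Ce^{C\epsilon k-c|x-z|/\xi}$, and we sum over $z$ and $k$.

In Steps 1–5 the lattice is high-dimensional and $\epsilon\le L^{-a_0}$. The constant $a_0$ is so large that $\xi^{1/100}$ exceeds every power of $L$ occurring in these steps. Put
$$T=\lceil u^7\xi^2\rceil,\qquad q=p_c-\epsilon/u^2,\qquad\chi=\chi(q)\asymp u^2\xi^2,\qquad n_0=u^2\chi^2.$$
Call $x$ *long* if a $p$-open path of $T$ bonds starts at $x$.

**Step 1: w.o.p., a long site has $|B_p(x,T)|\ge n_0$.** The contrary event $E$ is decided by testing at most $Cn_0$ bonds. The likelihood ratio of these tests between the parameters $p$ and $p_c-\epsilon$ has second moment at most $e^{C\epsilon^2n_0}$. By Cauchy–Schwarz and (1),
$$P_p(E)^2\le e^{C\epsilon^2n_0}P_{p_c-\epsilon}(E)\le Ce^{Cu^6-cu^7}.$$

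**Step 2: explored sets are sparse.** Explore from $x$ in breadth-first order, testing one bond at a time from a discovered site to an undiscovered one. We claim that, w.o.p., the discovered set $S$ satisfies
$$\Phi_S(z):=\sum_{v\in S}\langle v-z\rangle^{2-d}\le Cu\quad\text{for all }z,\quad\text{as long as }|S|\le\xi^{d-2}.\tag{9}$$

Fix $z$. After $i$ tests, complete the configuration by opening the untested bonds with probability $p_c$. Let $X_i$ be the conditional mean of $\Phi_{\mathcal K}(z)$, where $\mathcal K$ is the resulting cluster of $x$. Then $X_0\le C$ and $X_i\ge\Phi_S(z)$.

Opening a bond at $v$ adds at most one cluster made of untested bonds. The two outcomes of this test therefore give values of $X$ that differ by at most $C\langle v-z\rangle^{4-d}$. The test succeeds with probability $p_c+\epsilon$, so the accumulated drift of $X$ is at most
$$C\epsilon\sum_{v\in S}\langle v-z\rangle^{4-d}\le C\epsilon\big(r^2\Phi_S(z)+r^{4-d}|S|\big)\le\tfrac14\Phi_S(z)+C,$$
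where $r$ is a small multiple of $\xi$. Since $8-2d\le2-d$, the squared differences add up to at most $C\Phi_S(z)$.

Apply Hoeffding's exponential supermartingale with a small constant parameter $\gamma$. Outside an event of probability $e^{-\gamma u}$, we get $X_i\le\frac12\Phi_S(z)+C+u$ throughout. This proves (9), which is trivial for $z$ at distance more than $V^d$ from $x$.

**Step 3: w.o.p., a long site has $|B_p(x,2T)|\ge\xi^{d-2}$.** Let $s=\lceil u\chi\rceil+1$. By (1), w.o.p. the $q$-clusters concerned have at most $u\chi^2$ sites and intrinsic diameter less than $s$. Fix $k\le2T$ and put $S=B_p(x,k)$ and $S'=B_p(x,k+s)$. We show that, w.o.p.,
$$n_0\le|S'|\le\xi^{d-2}\quad\Longrightarrow\quad|S'|\ge(1+c/u)|S|.\tag{10}$$

Let $\partial S'$ be the set of bonds $e=(e^-,e^+)$ with $e^-\in S'$ and $e^+\notin S'$. Let $Z$ be the sum, over those with $e^-\in S$, of the size of the $q$-cluster of $e^+$ in the complement of $S'$.

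First condition on the $q$-open bonds, and run the exploration until all sites of $S$ have been processed. If a test leads to a $q$-cluster with no discovered site, give it a weight $w_i$ equal to the size of that cluster. Otherwise put $w_i=0$. Each bond counted in $Z$ is tested and leads to such a cluster, since otherwise $e^+\in S'$. Hence $Z\le\sum w_i$.

A test of positive weight succeeds with conditional probability at least $\epsilon$. Let $J_i$ indicate success. Then
$$\exp\Big[\sum_i w_i(\epsilon/2-J_i)/(u\chi^2)\Big]$$
is a supermartingale. The clusters reached by successful tests are distinct and lie in $S'$. So, w.o.p.,
$$|S'|\ge\sum w_iJ_i\ge\tfrac12\epsilon Z-n_0.$$
Thus $Z\le4|S'|/\epsilon$ when $|S'|\ge n_0$. The second moment of $Z$ is at most a power of $V$, so the exceptional event contributes negligibly to its mean. By Markov's inequality, $E[Z\mid S,S']\le5|S'|/\epsilon$ also holds w.o.p. when $|S'|\ge n_0$.

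Now condition on $S$ and $S'$ instead. This involves only bonds that touch $S'$. A superscript will indicate that a set has been deleted from the lattice. For $v\in S'$ and $z\notin S'$, cutting a path at its last exit from $S'$ and using BK gives
$$\tau_q(v,z)\le\sum_{e\in\partial S'}\tau_q(v,e^-)\,\tau_q^{S'}(e^+,z).$$
Sum over $v$ and $z$, and use (9). The bonds with $e^-\in S$ contribute the conditional mean of $Z$, and each of the others contributes at most $\chi$. Hence
$$|S'|(\chi-Cu)\le Cu\big(E[Z\mid S,S']+C\chi|S'\setminus S|\big).$$
Since $u/\epsilon\le C\chi/u$, this proves (10).

Start from Step 1 and apply (10) at most $CuL$ times. The ball reaches the size $\xi^{d-2}$, and the added radius $CuLs$ is less than $T$.

**Step 4: w.o.p., two long sites with $|x-y|\lesssim\xi$ have $d_p(x,y)\lesssim\xi^2$.** Let $p'=p-1/T$ and $m=\lceil\xi^{d-2-1/10}\rceil$. Given the $p$-open bonds, a $p$-open path of at most $2T$ bonds is $p'$-open with probability at least $c$. By Step 3 and Harris's inequality, both $B_{p'}(x,2T)$ and $B_{p'}(y,2T)$ then have at least $m$ sites with conditional probability at least $c$. It is therefore enough to prove the claim on this last event.

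Let $U_1$ and $U_2$ be the first $m$ sites discovered from $x$ and from $y$ at parameter $p'$. We may assume that they are disjoint. By Step 2 and (a), both satisfy (9), and $U=U_1\cup U_2$ has diameter at most some deterministic $\Delta\approx\xi$.

Condition on $U_1$, $U_2$, and the $p'$-states of the bonds touching $U$. These bonds are independently $p$-open with probability at least $1/T$, and all other bonds are unconditioned. Put $q'=p_c-c/\Delta^2$, so that (4) applies throughout $U$ and $\chi(q')\approx\xi^2$.

Let $Y_0$ count the bonds between $U_1$ and $U_2$. Let $\partial_i$ be the set of bonds from $U_i$ to the complement of $U$, and put
$$Q=\sum_{e\in\partial_1,\,f\in\partial_2}\tau_{q'}^U(e^+,f^+).$$
Cut a path from $U_1$ to $U_2$ at its first visit to $U_2$ and at its last preceding visit to $U_1$. By BK and (9),
$$c\,m^2\Delta^{2-d}\le\sum_{v\in U_1,\,v'\in U_2}\tau_{q'}(v,v')\le Cu^2(Y_0+Q).$$
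If $Y_0\ge uT$, one of these bonds is $p$-open w.o.p., and we are done. Otherwise $Q\gtrsim\xi^{d-2-1/5}$.

Mark the bonds of $\partial_1$ independently with probability $\alpha=\xi^{-2-1/5}\le1/T$, in such a way that marked bonds are $p$-open. Let $\mathcal N$ be the union of the $q'$-clusters, in the complement of $U$, of their outer endpoints. Let $Y$ count the bonds of $\partial_2$ that touch $\mathcal N$. Inclusion–exclusion, the tree-graph bound and (9) give
$$EY\ge\alpha Q-C\alpha^2u^2m\chi(q')\ge\tfrac12\alpha Q\gtrsim\xi^{d-4-2/5},\qquad E|\mathcal N|\le C\alpha m\chi(q')\le m/2.$$

Reveal the marks one by one, and then explore $\mathcal N$ bond by bond. Stop when $\mathcal N$ is exhausted or $m$ sites have been found, which takes at most $Cm$ steps. As in Step 2, one step changes the conditional mean of $|\mathcal N|$ by at most $\chi(q')$, and that of $Y$ by at most $Cu$. The exponents in Azuma's inequality are of order
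$$m/\chi(q')^2\gtrsim\xi^{d-6-1/10},\qquad(EY)^2/(u^2m)\gtrsim\xi^{d-6-7/10}.$$
Both are much larger than $u$, because $d\ge7$. So w.o.p. $\mathcal N$ is exhausted and $Y\ge EY/2\ge uT$.

The states of these $Y$ bonds are independent of $\mathcal N$, so one of them is $p$-open w.o.p. By (1), the resulting connection from $x$ to $y$ has length at most $4T+2+u\chi(q')\lesssim\xi^2$.

**Step 5: chaining.** Let $r=CT/\xi$. By (a), a path from $\Lambda_r$ to the outside of $\Lambda_{2r}$ starts at a long site. Apply fact (iii) to $u$ disjoint translates of $\Lambda_{3r}$. It follows that, w.o.p., every ball of radius $Cur\approx\xi$ contains a long site. Chaining Step 4 now gives (c) and (d), with long sites in place of $\mathcal C_p$.

**Step 6: larger $\epsilon$.** In high dimensions, let $\bar p=p_c+L^{-a_0}$. In the nearest-neighbor case, let $\bar p>p_c$ be the smallest parameter allowed. In both cases (c) and (d) hold at $\bar p$ for long sites, with a threshold length $\bar T\lesssim1$. In the second case this follows from fact (iv), with $\bar T=Cu^d$; close pairs are joined through a third site at distance of order $u$.

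Let $p>\bar p$ and $r=C\bar T$. Reveal the bonds touching $x+\Lambda_{5ir}$, for $i=1,2,\dots$. Suppose the $p$-cluster of $x$ leaves the $i$th cube at a site $v$. By fact (iii) and symmetry, with conditional probability at least $cr^{1-d}$ a critical path of diameter at least $r$ starts at $v$ and stays between this cube and the next. The site $v$ is then long at $\bar p$.

After $ur^d$ cubes, this has happened w.o.p. unless the cluster has stopped. Now call $x$ long at $p$ if it starts a $p$-open path with more bonds than the last cube has sites. This threshold is $\lesssim1$, and such an $x$ is within $p$-distance $\lesssim1$ of a site that is long at $\bar p$. Conversely, sites that are long at $\bar p$ are long at $p$, by chaining. So (c) and (d) hold for long sites at every allowed $p$.

**Step 7: long sites are those of $\mathcal C_p$.** Sites of $\mathcal C_p$ are long. Conversely, by chaining, a long site is connected to distance $V^2/2$. It is therefore still long when $V$ is replaced by $2V$. Repeat the argument for $2V,4V,\dots$ at the same $p$. The failure probabilities are summable, so w.o.p. the site lies in $\mathcal C_p$. ∎

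### B. Velocity of the front

Put $\eta=L^{-8}$. The next lemma adapts the concentration and skeleton arguments of first-passage percolation [20,21] to the scale $\xi$.

**Lemma 2.** *There are a power $\Gamma\ge C\Theta^2/\eta$ of $L$, and deterministic convex bodies $K_p$ with the symmetries of the cube, such that*
$$\mathbb B\big(c/(\Theta\xi)\big)\subset K_p\subset\mathbb B(C/\xi)\tag{11}$$
*and the following holds w.o.p. for $|x|\le V$ and $\Gamma\xi^2\le s\le V$:*

*(e) every $p$-open path of at most $s$ bonds from $x$ ends in $x+(1+\eta)sK_p$;*

*(f) if $x,y\in\mathcal C_p$ and $y-x\in(1-\eta)sK_p$, then $d_p(x,y)<s$.*

*Proof.* Let $D(z,z')$ be the $d_p$-distance between the parts of $\mathcal C_p$ within $\Theta\xi$ of $z$ and of $z'$. By (d), it is within $\lesssim\xi^2$ of the distance between any two sites of these parts. Let $M(z)$ be the least median of $D(0,z)$.

Put $H=\lambda\xi^2$, where $\lambda\ge C\Theta^2$ is a power of $L$ to be chosen. By (a), paths of at most $H$ bonds have displacement at most $C_0\lambda\xi$. We first show that, w.o.p.,
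$$|D(0,z)-M(z)|\le h\quad\text{for }|z|\le C_0\lambda\xi,\qquad\text{with }h\lesssim\sqrt\lambda\,\xi^2.\tag{12}$$

Group the bonds into cubic blocks of side $\Theta\xi$. Take two configurations $\omega$ and $\omega'$ that satisfy Lemma 1, and cut a geodesic for $D(0,z)$ in $\omega$ into pieces of $\lceil\Theta\xi^2\rceil$ bonds. By (a) and (d), the geodesic meets $n\lesssim\lambda$ blocks. By (d), each block meets $\lesssim1$ pieces.

Suppose $\omega'$ differs from $\omega$ in $k$ of these blocks. All but $\lesssim k$ of the pieces remain open, and the complete ones lie in the infinite cluster of $\omega'$ by (b). Bridging the gaps by (d) gives
$$D(\omega')\le D(\omega)+L^C(k+1)\xi^2.$$

We use Talagrand's inequality [20] in the following form. If every $\omega\in\mathcal A$ has at most $n$ coordinates on which it differs from every $\omega'\in\mathcal A'$ in at least $k$ places, then $P(\mathcal A)P(\mathcal A')\le e^{-k^2/4n}$. Taking $k^2/n\ge u$ on each side of the median proves (12). We enlarge $h$ to absorb the additive errors $\lesssim\xi^2$ mentioned above.

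Let $K$ be the convex hull of $\{z:|z|\le C_0\lambda\xi,\ M(z)\le H\}$, and set $K_p=K/H$. Then (11) follows from (d).

By (b) and (12), a path of $\lfloor H-h\rfloor$ bonds has its displacement in $K$. A path of at most $s$ bonds, cut into such pieces and a remainder, therefore has its displacement in $(s/\lfloor H-h\rfloor+C\Theta)K$.

Conversely, let $y-x\in jK$. By Carathéodory's theorem, $y-x$ is a nonnegative combination of $d+1$ generators of $K$, with total coefficient $j$. Round the coefficients down, use (12) for each step, and use (d) for the remainder. This gives $d_p(x,y)\le j(H+h)+C\Theta H$.

Choose $\lambda$ so that $h\le\eta H/4$, and then $\Gamma\ge C\Theta\lambda/\eta$. ∎

### C. Density

Let $\mu_p(K)$ be half the sum of the $p$-open degrees of the sites in $\mathcal C_p\cap K$. It has mean $\vartheta(p)$ per site.

**Lemma 3.** *Let $\epsilon_*$ be as in Theorem 1. With probability tending to one,*
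$$\big|\mu_p(K)-\vartheta(p)|K|\big|\le\epsilon VL^{-5}\tag{13}$$
*for all convex $K\subset\mathbb B(C(VL^2)^{1/d})$ and all values $\epsilon=(p_0-p_c)(1-L^{-3})^k\ge\epsilon_*/2$, $k=0,1,\dots$.*

*Proof.* We claim that $\operatorname{Var}\mu_p(Q)\lesssim\epsilon^2\xi^d|Q|$ for a cube $Q\subset\mathbb B(V)$. By (a) and (b), the contribution of a site agrees w.o.p. with a function of the bonds within distance $C\Theta\xi$. Only pairs at distance $\lesssim\xi$ therefore matter. This proves the claim when $\epsilon$ is bounded below.

In high dimensions, put $k=\lceil\xi^2\rceil$. If $x,y\in\mathcal C_p$, then either they start disjoint paths of $k$ bonds, or $d_p(x,y)\le2k$. One such path has probability $\lesssim\epsilon$, by (3) and by (b) at the parameter $p_c+\Theta\epsilon$; the bound is trivial if that parameter exceeds $p_0$. By BK, the first case has probability $\lesssim\epsilon^2$. By (2) and (3), the second case contributes, after summation over $y$, at most $C\xi^2\le C\epsilon^2\xi^d$. The claim follows.

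Tile space with cubes of side $w=\lfloor\eta V^{1/d}\rfloor$. By Chebyshev's inequality, a given cube has relative error above $\eta$ with probability $\lesssim(\xi/w)^d$. There are only $\lesssim1$ cubes and values of $\epsilon$, so all cubes are accurate if $a$ is large. Finally, the cubes that meet the boundary of $K$ have total volume $O(VL^{-6})$. ∎

## V. SELF-ORGANIZATION

We now restore the feedback. The etching power takes only the values $p_0-k/V$. We may therefore assume that Lemmas 1 and 2 hold at all such values above $p_c+\epsilon_*/2$, and that Lemma 3 holds. No independence between $p(t)$ and the disorder is needed.

### A. Approach to the threshold

Divide time into slices by setting $t_0=0$ and
$$p_j=p(t_j)=p_c+\epsilon_j,\qquad\xi_j=\epsilon_j^{-1/2},\qquad s_j=\lceil2\Gamma\xi_j^2\rceil,\qquad t_{j+1}=t_j+s_j.$$
Stop at the first index $J$ with $\epsilon_J<\epsilon_*$. Define outer and inner convex bodies by the Minkowski sums
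$$O_j=\sum_{i<j}s_iK_{p_i},\qquad I_j=\sum_{i<j}s_iK_{p_{i+1}},\qquad W_j=|O_j|.$$
They have cubic symmetry, so their circumradius is at most $d$ times their inradius.

We prove by induction, for $1\le j\le J$, that
$$\mathcal C_{p_j}\cap(1-2\eta)I_j\subset A_{t_j-1},\qquad A_{t_j}\subset(1+\eta)O_j,\tag{14}$$
$$\epsilon_j\ge(1-CL^{-5})\epsilon_{j-1},\qquad W_j\le CVL.\tag{15}$$

*First slice.* It consumes $\lesssim1$ bonds, so $p_0-p_1\lesssim1/V$. With probability tending to one, no bond within distance $\lesssim1$ of the origin has its label this close to $p_0$. Hence $0\in\mathcal C_{p_1}$ by (b). Parts (e) and (f) then give (14), and (15) is immediate.

Assume now that (14) and (15) hold up to some $j<J$.

*Outer inclusion.* A site wetted in the next slice is joined to $A_{t_j}$ by a $p_j$-open path of at most $s_j$ bonds. So (e) gives $A_{t_{j+1}}\subset(1+\eta)O_{j+1}$.

*The bodies are close.* The sums telescope:
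$$O_{j+1}=I_j+s_0K_{p_0}+\sum_{i=1}^j(s_i-s_{i-1})K_{p_i}.$$
By (11), $K_{p_i}\subset\mathbb B(C\sqrt{\Gamma/s_i})$. Since $s_i$ is nondecreasing,
$$I_j\subset O_{j+1}\subset I_j+\mathbb B(C\Gamma\xi_j).$$
Also $O_{j+1}\subset O_j+\mathbb B(C\Gamma\xi_j)$, and all these bodies have radius at most $C(VL)^{1/d}$. If $a$ is large, it follows that
$$(1-2\eta)I_{j-1},\quad(1-2\eta)I_j,\quad(1+\eta)O_j,\quad(1+\eta)O_{j+1}$$
all have volume $W_j+O(VL^{-5})$.

*No burst.* Let $1\le i\le j$, and consider a bond dissolved between $t_i$ and $t_{j+1}$. The part of its ancestral path after time $t_{i-1}$ is $p_{i-1}$-open and has at least $s_{i-1}$ bonds. By (b), the bond belongs to $\mathcal C_{p_{i-1}}$. Its endpoints were dry at time $t_{i-1}$, so they lie in
$$(1+\eta)O_{j+1}\setminus(1-2\eta)I_{i-1}.$$
Let $p^+\ge p_{i-1}$ be the nearest value covered by Lemma 3. Then
$$V(p_i-p_{j+1})\le\vartheta(p^+)(W_{j+1}-W_i)+C\epsilon_iVL^{-5}.\tag{16}$$
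Taking $i=j$ gives the first part of (15) for $j+1$. In particular, the lemmas apply at $p_{j+1}$, and $s_j\ge\Gamma\xi_{j+1}^2$.

*Inner inclusion.* Let $y\in\mathcal C_{p_{j+1}}\cap(1-2\eta)I_{j+1}$. Write $y=z+z'$ with $z\in(1-2\eta)I_j$ and $z'\in(1-2\eta)s_jK_{p_{j+1}}$.

By convexity, symmetry and (c), there is a site $x\in\mathcal C_{p_{j+1}}\cap(1-2\eta)I_j$ within $C\Theta\xi_{j+1}$ of $z$. This site is wet at time $t_j$. By (11) and the size of $\Gamma$, we have $y-x\in(1-\eta)s_jK_{p_{j+1}}$. Part (f) gives $y\in A_{t_{j+1}-1}$, which completes (14).

*Mass balance.* Take a site of $\mathcal C_{p_{j+1}}$ in $(1-2\eta)I_{j+1}\setminus(1+\eta)O_i$. By (14), all its $p_{j+1}$-open bonds are dissolved between $t_i$ and $t_{j+1}$. With $p^-\le p_{j+1}$ the nearest value covered by Lemma 3,
$$V(p_i-p_{j+1})\ge\vartheta(p^-)(W_{j+1}-W_i)-C\epsilon_iVL^{-5}.\tag{17}$$

Collect the slices into groups over which $\epsilon$ falls by a fraction between $L^{-3}$ and $2L^{-3}$; the last group may be shorter. There are $O(L^4)$ groups. Apply (16) and (17) to each, divide by $\vartheta\asymp\epsilon$, and add. Up to $O(1/L)$, the ratio $W_{j+1}/V$ lies between the two integrals
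$$\int_{\epsilon_{j+1}}^{\epsilon_0}\frac{dx}{\vartheta\big(p_c+(1\pm CL^{-3})x\big)}.$$
A change of variables shows that each is within $O(L^{-2})$ of the unperturbed integral. Therefore
$$W_{j+1}=V\int_{p_{j+1}}^{p_0}\frac{dq}{\vartheta(q)}+O(V/L).\tag{18}$$
The integral is $O(L)$, so the second part of (15) follows. The error estimates used only the weaker bound $W_j\le VL^2$. The constant in (15) therefore does not grow with $j$, and the induction closes.

Each slice increases the inradius of $O_j$ by at least a constant, while $W_j\le CVL$. Hence $J$ is finite. Given $p$, choose $j$ with $p_{j+1}\le p<p_j$, and take $K^-=(1-2\eta)I_j$ and $K^+=(1+\eta)O_{j+1}$. **This proves Theorem 1.**

We also obtain (8). Put $\xi=(p-p_c)^{-1/2}$. By (11), $I_{j+1}$ has inradius at least $ct_{j+1}/(\Theta\xi)$, so $t_p\le t_{j+1}\lesssim V^{1/d}\xi$. In the other direction, while $\epsilon$ falls from $2(p-p_c)$ to $\epsilon_j$, the volume (18) increases by at least $cV$. During this time the outer body advances at speed at most $C/\xi$, and its surface area is $\lesssim V^{1-1/d}$. Hence $t_p\gtrsim V^{1/d}\xi$.

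### B. Arrest

From now on the lattice is high-dimensional. Put $\rho=(VL)^{1/d}$. By (3) and (18), $W_J\asymp VL$. So there are constants $c_1$ and $C_1$ such that
$$\mathcal C_{p_J}\cap\mathbb B(c_1\rho)\subset A_{t_J}\subset\mathbb B(C_1\rho),\qquad\epsilon_J\asymp\epsilon_*.\tag{19}$$
With (c), this gives $R_f\ge c\rho$. The argument for (8) gives $t_J\approx V^{2/d}$.

We next show that the solution must cross the threshold. Put
$$\delta=V^{-2/d}L^{-a-3},\qquad q=p_c-\delta,\qquad\chi=\chi(q).$$
Let $U$ be the set of sites of $\mathbb B(c_1\rho)$ whose last four coordinates vanish. Then $|U|\asymp\rho^{d-4}$, and
$$\sum_{y\in U}\langle x-y\rangle^{4-d}\le CL\qquad(x\in U).$$

Let $n_z$ count the sites of $U$ that are $q$-connected to $z$. We have $\sum_zEn_z=\chi|U|$, and the tree-graph bound gives $\sum_zEn_z^2\le CL\chi|U|$. By Cauchy–Schwarz,
$$\sum_zP(n_z>0)\ge c\chi|U|/L.$$

Let $X$ count the sites outside $\mathbb B(2C_1\rho)$ with $n_z>0$. By (3), the sites inside this ball contribute at most $C\rho^2|U|$ to the last sum, which is negligible. Thus
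$$EX\ge c\chi|U|/L\ge cV^{1-2/d}L^{a+2}.$$
Two connections to $U$ are either disjoint or in the same cluster. BK and the tree-graph bound then give $\operatorname{Var}X\le|U|\chi^3$. The relative variance is at most $CL^2\chi/|U|\lesssim V^{-(d-6)/d}$. Hence, with probability tending to one,
$$X>V(\epsilon_*+\delta).\tag{20}$$

Each site counted by $X$ is dry at time $t_J$. It is joined to $U$ by a $q$-open path of diameter at least $C_1\rho$, which is much larger than $\Theta\xi_J$. By (a) and (b), this path lies in $\mathcal C_{p_J}$. By (19), its end in $U$ is already wet.

Let $T_f=\lceil u\chi\rceil\approx V^{2/d}$. By (1), w.o.p. no $q$-open path starting in $\mathbb B(V)$ has $T_f$ bonds. Suppose that $p(t_J+T_f)\ge q$. Then all $X$ sites have been wetted by that time, and each has consumed a bond. By (20) this forces $p(t_J+T_f)<q$, a contradiction. Hence
$$p_f\le p(t_J+T_f)<p_c-\delta.$$

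After this time every new ancestral bond is $q$-open, so the process stops within $T_f$ further steps. Thus $t_J\le t_f\le t_J+2T_f$, which gives $t_f\approx V^{2/d}$.

Every site wetted after $t_J$ is within $p_J$-distance $2T_f$ of $A_{t_J}$. By (a),
$$R_f\le C\big(\rho+T_f\sqrt{\epsilon_*}+u\xi_J\big)\lesssim V^{1/d}.$$

Finally, every bond dissolved after $t_J$ belongs to $\mathcal C_{p_{J-1}}\subset\mathcal C_{p_c+2\epsilon_*}$, by the argument for (16). It also lies in a deterministic ball of volume $\lesssim V$. By (3) and Markov's inequality, there are $\lesssim\epsilon_*V$ such bonds with probability tending to one. Therefore $p_J-p_f\lesssim\epsilon_*$, and $p_c-p_f\lesssim V^{-2/d}$. **This proves Theorem 2.**

## VI. CONCLUSIONS

On high-dimensional lattices, the etching model reaches the percolation threshold without any tuning, as the field theory of [5] predicted. It comes much closer than gradient percolation allows. The final correlation length $(p_c-p_f)^{-1/2}$ equals the radius of the pit up to logarithms. The etching power relaxes algebraically, as $p(t)-p_c\approx(V^{1/d}/t)^2$, and the near-critical stage takes almost all of the time.

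In every dimension, the volume of the pit at a supercritical etching power is fixed by the static function $\vartheta$ through Eq. (6). Above six dimensions this integral diverges logarithmically at $p_c$. It converges whenever the percolation exponent satisfies $\beta<1$, as is expected below six dimensions. The volume of the pit is thus a natural signature of the upper critical dimension.

The powers of $\log V$ in (7) are not determined here, and the arrest is not treated for $d\le6$. Our solid is the covering lattice because the estimates of Section II are those of bond percolation. Resistances placed on the sites of $\mathbb Z^d$ would require their site analogues.
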